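\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Poin}{\mathcal P}
\newcommand{\Prob}{\mathbf P}
\newcommand{\Exp}{\mathbf E}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Doubled hypersurfaces: away from Hodge numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Betti numbers of a real hypersurface of degree $d$ in $\PP^n$ add up to at most $d^n+O(d^{n-1})$. We show that, for large $d$, any single Betti number whose index lies between one quarter and three quarters of the dimension can reach this bound up to a factor $50\sqrt n$. Away from the middle index, the corresponding Hodge numbers are exponentially smaller. We also prove a version that is uniform in $n$, and we realize every symmetric probability measure on $[1/4,3/4]$ as the limit distribution of the Betti numbers of asymptotically maximal hypersurfaces.
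\end{abstract}

\maketitle
\tableofcontents

\subsection*{Notation}
Homology has coefficients in $\mathbb Z/2\mathbb Z$. We write $b_i(Y)$ for the Betti numbers of a space $Y$, and $\Poin(Y)=\sum_i b_i(Y)s^i$ for its Poincar\'e polynomial. Inequalities between polynomials in $s$ are coefficientwise. If a polynomial $A$ of degree less than $n$ is attached to an ambient dimension $n\ge1$, we put
\[
A^\vee(s)=s^{n-1}A(1/s).
\]
Hypersurfaces in $\PP^n$ are real algebraic and non-singular, and $\R X$ is the real part of $X$. Finally, $x_+=\max(x,0)$.

\section{Introduction}

\subsection{Individual Betti numbers of real hypersurfaces}
Let $X\subset\PP^n$ be a hypersurface of degree $d$. The Smith--Thom inequality \cite{Tho65} bounds the total Betti number of $\R X$ by that of the complex part, which gives
\begin{equation}\label{eq:ST}
\sum_i b_i(\R X)\le (d-1)^n+n+1 .
\end{equation}
A family $(X_d)$ of hypersurfaces in $\PP^n$, with $X_d$ of degree $d$, is \emph{asymptotically maximal} if the total Betti number of $\R X_d$ is $d^n+o(d^n)$. Itenberg and Viro \cite{IV07} constructed such families for every $n$. When the limits
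\[
\beta_i=\lim_{d\to\infty} b_i(\R X_d)/d^n
\]
exist, we call them the \emph{asymptotic Betti numbers} of the family.

Much less is known about one Betti number at a time, a question that goes back to Hilbert's 16th problem. Following Bihan \cite{Bih03a,Bih03b}, put
\[
\zeta_{i,n}=\liminf_{d\to\infty}\ d^{-n}\max_{\deg X=d} b_i(\R X).
\]
Hodge numbers provide the usual benchmark. For hypersurfaces obtained by primitive patchworking, one has $b_i(\R X)\le\sum_q h^{i,q}$. This was proved by Renaudineau and Shaw \cite{RS18}, and extended to non-convex triangulations and to $T$-manifolds by Brugall\'e, L\'opez de Medrano and Rau \cite{BLR22}. The coefficient $\eta_{i,n}$ of $d^n$ in this bound is the probability that a sum of $n$ independent uniform variables on $[0,1]$ lies in $[i,i+1]$. It has order $1/\sqrt n$ when $i$ is within $O(\sqrt n)$ of $n/2$, and it is exponentially small when $i/n$ stays away from $1/2$.

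General hypersurfaces can exceed this bound. For surfaces this follows from work of Bihan \cite{Bih03a} and Brugall\'e \cite{Bru06}. Arnal \cite{Arn20} proved that $\zeta_{i,n}>\eta_{i,n}$ for all $n\ge3$ and $0\le i\le n-1$. He also built asymptotically maximal families whose Betti numbers follow Gaussian laws other than that of the Hodge numbers. These laws are still centred at $(n-1)/2$, with width of order $\sqrt n$. To our knowledge, all earlier lower bounds on $\zeta_{i,n}$ decay exponentially in $n$ when $i/n$ stays away from $1/2$.

Our main result is that for half of all indices there is no exponential decay.

\begin{thm}\label{thm:main}
Let $n\ge2$, and let $i$ be an integer with $\frac{n-1}4\le i\le\frac{3(n-1)}4$. There is an asymptotically maximal family of hypersurfaces in $\PP^n$ whose $i$-th asymptotic Betti number is at least $1/(50\sqrt n)$. In particular,
\[
\frac1{50\sqrt n}\le\zeta_{i,n}\le1 .
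\]
\end{thm}

So $\zeta_{i,n}^{1/n}$ tends to $1$, uniformly in this range. By comparison, Hoeffding's inequality gives $\eta_{i,n}=O(\exp(-n/8))$ at the two ends of the range.

In Theorem \ref{thm:main} the degree is large in terms of the dimension. At the price of an arbitrarily small loss in the base of the exponential, one degree works for all dimensions.

\begin{thm}\label{thm:uniform}
For every $\varepsilon\in(0,1)$ there is an integer $d_0$ with the following property. For all $d\ge d_0$, all $n\ge2$, and all integers $i$ with $\frac{n-1}4\le i\le\frac{3(n-1)}4$, there is a hypersurface $X\subset\PP^n$ of degree $d$ with
\[
b_i(\R X)\ge\frac{\big((1-\varepsilon)d\big)^n}{8n^2}.
\]
\end{thm}

The construction also controls the whole sequence of Betti numbers. Poincar\'e duality forces this sequence to be symmetric. Inside the middle half, and in the limit $n\to\infty$, there is no other constraint on its shape.

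\begin{thm}\label{thm:shape}
Let $\mu$ be a Borel probability measure on $[1/4,3/4]$ that is invariant under $x\mapsto1-x$. For each $n$ there is an asymptotically maximal family in $\PP^n$, with asymptotic Betti numbers $\beta_{i,n}$, such that
\[
\sum_i\beta_{i,n}\,\delta_{i/n}\longrightarrow\mu
\]
weakly as $n\to\infty$.
\end{thm}

For the Hodge numbers, and for the families of \cite{IV07,Arn20} mentioned above, the limit is $\delta_{1/2}$. Taking $\mu=\frac12(\delta_{1/4}+\delta_{3/4})$ gives asymptotically maximal hypersurfaces with almost no homology in the degrees that carry the Hodge numbers.

Two questions remain open. We do not close the gap of order $\sqrt n$ in Theorem \ref{thm:main}. We also do not know whether $\zeta_{i,n}$ is exponentially small when $i/n$ tends to a limit below $1/4$, which includes the case of the number of components.

\subsection{Domains, doubling, and duality}
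It is convenient to work with the regions that hypersurfaces bound.

\begin{defi}\label{def:domain}
A \emph{domain of degree $d$} in $\R^n$ is a compact set $N$, possibly empty, for which there is a real polynomial $f$ of degree at most $d$ such that $N$ is an open subset of $\{f\le0\}$, and the differential of $f$ does not vanish on $N\cap\{f=0\}$.
\end{defi}

A domain is a compact $n$-manifold with boundary $\partial N=N\cap\{f=0\}$. The domains in $\R^0$ are the point, defined by $f=-1$, and the empty set, defined by $f=1$.

We use two operations on domains. The first is \emph{duality}. It replaces $f$ by a small perturbation of $-f$, and it reverses the Poincar\'e polynomial (Lemma \ref{lem:dual}). The second is \emph{doubling}. It uses polynomials of the form
\[
q_1^2+\dots+q_k^2+\varepsilon^2g ,
\]
and its effect is described by the next statement.

\begin{thm}\label{thm:doubling}
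Let $n,k\ge1$ and $e\ge3$. For $1\le a\le n$, let $N_a\subset\R^a$ be a domain of degree $e-2$. For $0\le b<n$, let $M_b\subset\R^b$ be a domain of degree $2e-1$. Then there is a domain of degree $2e$ in $\R^n$ that is homotopy equivalent to
\begin{equation}\label{eq:union}
\bigsqcup_{\substack{a_1+\dots+a_k+b=n\\ a_j\ge1,\ b\ge0}}
\partial N_{a_1}\times\dots\times\partial N_{a_k}\times M_b .
\end{equation}
\end{thm}

The ingredients of Theorem \ref{thm:doubling} are classical. For $k=1$, it is a variant of Bihan's construction of doubled hypersurfaces \cite{Bih03a,Bih03b}. The complete intersection $\{q_1=\dots=q_k=0\}$ is obtained by Viro's patchworking \cite{Vir84}, in the form given to it by Sturmfels \cite{Stu94} and Bihan \cite{Bih02}. The underlying staircase subdivision also appears in \cite{IV07}. Thickening a variety by a sum of squares is the device used by Milnor \cite{Mil64} for upper bounds. We give a direct proof of Theorem \ref{thm:doubling}, so no patchworking theorem is needed.

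\subsection{Random compositions}
The new point is what happens when doubling is iterated in high dimension. Halving the degree costs a factor $2^{-n}$, and one might expect this loss to be final. However, a $k$-fold iteration produces a product for each way of dividing the $n$ variables among the squares. Over all $k$, these are the $2^{n-1}$ compositions of $n$, and the loss is recovered.

A typical composition has about $n/2$ parts. The corresponding product is then a closed manifold of dimension about $n/2$, and its homology sits near degree $n/4$. Applying duality once during the iteration changes the sign of all later squares. Each negative square, apart from one, raises the degree of the homology by one. By choosing when to apply duality, we move the homology to any degree between $n/4$ and $3n/4$.

Reading a recursive construction as a probability distribution is an idea we take from Arnal \cite{Arn20}, who applied it to a different recursion.

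Section \ref{sec:prel} collects basic facts on domains, and Section \ref{sec:patch} proves Theorem \ref{thm:doubling}. Theorems \ref{thm:main}, \ref{thm:uniform} and \ref{thm:shape} are proved in Section \ref{sec:betti}, using estimates postponed to Appendix \ref{sec:app}.

\section{Preliminaries}\label{sec:prel}

\subsection{Regular parts}
Let $\Omega$ be a smooth manifold, and let $\varphi\colon\Omega\to\R^k$ and $\psi\colon\Omega\to\R$ be smooth maps, with $k\ge0$. Put
\[
S(\varphi,\psi)=\{\varphi=0,\ \psi\le0\}.
\]
A \emph{regular part} of $S(\varphi,\psi)$ is a compact open subset $Y$ of it such that $\varphi$ is a submersion at every point of $Y$, and $(\varphi,\psi)$ is a submersion at every point of $Y\cap\{\psi=0\}$.

Such a $Y$ is a compact manifold with boundary. A finite disjoint union of regular parts is a regular part. The notion is unchanged if we multiply $\psi$, or the components of $\varphi$, by positive functions. A domain is a regular part of $\{f\le0\}$, with $k=0$.

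\begin{lemma}\label{lem:stable}
Let $(\varphi_t,\psi_t)$ depend smoothly on a real parameter $t$ near $0$. Let $Y$ be a regular part of $S(\varphi_0,\psi_0)$, and let $U$ be a neighbourhood of $Y$. For small $|t|$, the set $S(\varphi_t,\psi_t)$ has a regular part $Y_t\subset U$ diffeomorphic to $Y$.
\end{lemma}

\begin{proof}
Choose a compact neighbourhood $C\subset U$ of $Y$ that meets $S(\varphi_0,\psi_0)$ only along $Y$, and put $Y_t=C\cap S(\varphi_t,\psi_t)$. By compactness, for small $|t|$ the set $Y_t$ avoids the frontier of $C$ and satisfies the two rank conditions. So it is a regular part. The union of the sets $Y_t\times\{t\}$ is a manifold with boundary. Its projection to the $t$-axis is proper, and is a submersion both on the manifold and on its boundary. Ehresmann's theorem concludes the proof.
\end{proof}

\subsection{Homology of domains}
In this subsection, $n\ge1$ and $N\subset\R^n$ is a domain of degree $d$, defined by $f$.

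\begin{lemma}\label{lem:boundary}
The polynomial $\Poin(N)$ has degree less than $n$, and
\[
\Poin(\partial N)=\Poin(N)+\Poin(N)^\vee .
\]
Moreover, there is a hypersurface $X\subset\PP^n$ of degree $d$ such that $\Poin(\R X)\ge\Poin(\partial N)$.
\end{lemma}

\begin{proof}
Every component of $N$ has non-empty boundary, so $H_0(N,\partial N)=0$ and $H_n(N)=0$. By excision, the map $H_i(N)\to H_i(N,\partial N)$ factors through $H_i(\R^n)$. Hence it vanishes for all $i$. The exact sequence of the pair and Lefschetz duality now give
\[
b_i(\partial N)=b_i(N)+\dim H_{i+1}(N,\partial N)=b_i(N)+b_{n-1-i}(N).
\]

Homogenize $f$ to a form $F$ of degree $d$, and choose a non-singular real form $F'$ of degree $d$. The discriminant of $F+tF'$ is a non-zero polynomial in $t$, so this form is non-singular for small $t\ne0$. The manifold $\partial N$ is a regular part of $S(f,-1)$. By Lemma \ref{lem:stable}, for small $t$ some union of components of the real zero set of $F+tF'$ is diffeomorphic to $\partial N$.
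\end{proof}

\begin{lemma}[Duality]\label{lem:dual}
There is a domain $N^\vee\subset\R^n$ of degree $d+2$ such that $\Poin(N^\vee)\ge\Poin(N)^\vee$.
\end{lemma}

\begin{proof}
We may assume that $N$ is not empty. Let $l$ be the integer with $2l\in\{d+1,d+2\}$, and put
\[
h=t\,(1+|x|^2)^l-f ,
\]
where $t>0$ is a small regular value of $f/(1+|x|^2)^l$. Such values exist by Sard's theorem. The set $N^\vee=\{h\le0\}$ is compact, and $0$ is a regular value of $h$. So $N^\vee$ is a domain of degree $d+2$.

By Lemma \ref{lem:stable}, the set $\{-h\le0\}$ has a regular part diffeomorphic to $N$. Its boundary lies in $N^\vee$, which is therefore non-empty. Its interior is a union of bounded components of $\R^n\setminus N^\vee$. In $S^n=\R^n\cup\{\infty\}$, the complement of $N^\vee$ has at least one further component, namely that of $\infty$. Alexander duality \cite[Theorem 3.44]{Hat02} gives
\[
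b_i(N^\vee)\ge\dim\widetilde H_{n-1-i}(S^n\setminus N^\vee)\ge b_{n-1-i}(N).\qedhere
\]
\end{proof}

\section{Patchworking sums of squares}\label{sec:patch}

This section proves Theorem \ref{thm:doubling}, whose notation we keep. We first realize \eqref{eq:union} on a complete intersection, and then thicken it.

\subsection{Complete intersections}

\begin{prop}\label{prop:CI}
There are real polynomials $q_1,\dots,q_k$ of degree at most $e$, and $g$ of degree at most $2e$, on $\R^n$, such that $S\big((q_1,\dots,q_k),g\big)$ has a regular part diffeomorphic to \eqref{eq:union}.
\end{prop}

\begin{proof}
Let $p_a$ and $g_b$ be polynomials defining $N_a$ and $M_b$. After translations, we may assume that $N_a\subset\R_{>0}^a$ and $M_b\subset\R_{>0}^b$.

\medskip\noindent
\textbf{Step 1: the polynomials.}
Use homogeneous coordinates $x_0,\dots,x_n$, and identify $\R^n$ with the chart $x_0=1$. Define
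\begin{align*}
Q_{\alpha,\beta}&=x_\beta\,x_\alpha^{e-1}\,
p_{\beta-\alpha}\Big(\frac{x_{\alpha+1}}{x_\alpha},\dots,\frac{x_\beta}{x_\alpha}\Big)
&&(0\le\alpha<\beta\le n),\\
G_\alpha&=x_\alpha^{2e}\,
g_{n-\alpha}\Big(\frac{x_{\alpha+1}}{x_\alpha},\dots,\frac{x_n}{x_\alpha}\Big)
&&(1\le\alpha\le n).
\end{align*}
By the assumptions on degrees, $Q_{\alpha,\beta}$ is a form of degree $e$ divisible by $x_\alpha x_\beta$, and $G_\alpha$ is a form of degree $2e$ divisible by $x_\alpha$. For $t>0$ and $1\le j\le k+1$, write $x^{(j)}=(t^{-2ji}x_i)_{0\le i\le n}$. Put
\[
q_j=\sum_{\alpha<\beta}t^{\alpha-\beta}\,Q_{\alpha,\beta}(x^{(j)})
\quad(1\le j\le k),
\qquad
g=\sum_{\alpha}t^{\alpha}\,G_\alpha(x^{(k+1)}).
\]

\medskip\noindent
\textbf{Step 2: one term of \eqref{eq:union}.}
Fix $(a_1,\dots,a_k,b)$. Put $r_0=0$, $r_j=a_1+\dots+a_j$ for $1\le j\le k$, and $r_{k+1}=n$. For $1\le i\le n$, let $j(i)$ be the index $j$ with $r_{j-1}<i\le r_j$. We make the substitution
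\[
x_i=t^{\gamma_i}u_i,\qquad \gamma_i=2\big(j(1)+\dots+j(i)\big),
\]
with $\gamma_0=0$, $u_0=1$ and $(u_1,\dots,u_n)\in\R_{>0}^n$.

Fix $j$. Then $x_i^{(j)}=t^{\gamma_i-2ji}u_i$, and the exponent changes by $2(j(i)-j)$ from $i-1$ to $i$. This increment is at most $-2$ for $i\le r_{j-1}$, zero for $r_{j-1}<i\le r_j$, and at least $2$ for $i>r_j$. Hence $\gamma_i-2ji=c_j+\delta_i$, where $c_j$ does not depend on $i$, the integer $\delta_i$ vanishes for $r_{j-1}\le i\le r_j$, and
\begin{equation}\label{eq:delta}
\delta_i\ge2(r_{j-1}-i)_++2(i-r_j)_+ .
\end{equation}

For $j\le k$, homogeneity gives
\[
t^{\,r_j-r_{j-1}-ec_j}\,q_j=\sum_{\alpha<\beta}
t^{(\alpha-r_{j-1})+(r_j-\beta)}\,
Q_{\alpha,\beta}(t^{\delta_0}u_0,\dots,t^{\delta_n}u_n).
\]
Since $x_\alpha x_\beta$ divides $Q_{\alpha,\beta}$, the term indexed by $(\alpha,\beta)$ has order in $t$ at least
\[
(\alpha-r_{j-1})+(r_j-\beta)+\delta_\alpha+\delta_\beta
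\ \ge\ |\alpha-r_{j-1}|+|\beta-r_j| ,
\]
by \eqref{eq:delta}. So the sum is a polynomial in $t$ and $u$, and its value at $t=0$ is $Q_{r_{j-1},r_j}(u)$. For $j=k+1$ we get in the same way
\[
t^{-r_k-2ec_{k+1}}\,g=\sum_\alpha t^{\alpha-r_k}\,
G_\alpha(t^{\delta_0}u_0,\dots,t^{\delta_n}u_n).
\]
The term indexed by $\alpha$ has order at least $\alpha-r_k+\delta_\alpha\ge|\alpha-r_k|$. So this sum is also a polynomial in $t$ and $u$, with value $G_{r_k}(u)$ at $t=0$.

The blocks
\[
y^{(j)}=(u_i/u_{r_{j-1}})_{r_{j-1}<i\le r_j},\qquad 1\le j\le k+1,
\]
together form a system of coordinates identifying $\R_{>0}^n$ with $\R_{>0}^{a_1}\times\dots\times\R_{>0}^{a_k}\times\R_{>0}^b$. Up to positive factors, the system obtained at $t=0$ is
\[
p_{a_1}(y^{(1)})=\dots=p_{a_k}(y^{(k)})=0,\qquad g_b(y^{(k+1)})\le0 .
\]
It has $\partial N_{a_1}\times\dots\times\partial N_{a_k}\times M_b$ as a regular part. By Lemma \ref{lem:stable}, for small $t>0$ the set $S((q_1,\dots,q_k),g)$ has a regular part diffeomorphic to this product, on which $u$ stays in a compact subset of $\R_{>0}^n$ independent of $t$.

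\medskip\noindent
\textbf{Step 3: the terms are disjoint.}
On the regular part found in Step 2, the ratio $x_i/x_{i-1}$ lies between two fixed positive multiples of $t^{2j(i)}$. The function $i\mapsto j(i)$ determines $(a_1,\dots,a_k,b)$. So, for small $t$, the finitely many regular parts are pairwise disjoint. Their union is the required regular part.
\end{proof}

\subsection{Thickening}

\begin{lemma}\label{lem:thick}
Let $q\colon\R^n\to\R^k$ and $g\colon\R^n\to\R$ be smooth, and let $Y$ be a regular part of $S(q,g)$. For small $\varepsilon>0$, the set $\{|q|^2+\varepsilon^2g\le0\}$ has a regular part homotopy equivalent to $Y$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is not empty. Choose a relatively compact open neighbourhood $Y'$ of $Y$ in $\{q=0\}$ such that $q$ is a submersion along the closure of $Y'$, and $Y'\cap\{g\le0\}=Y$. Let $B_\rho\subset\R^k$ denote the open ball of radius $\rho$. The tubular neighbourhood theorem provides $\rho>0$ and an open embedding $\Phi\colon Y'\times B_\rho\to\R^n$ with
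\[
\Phi(y,0)=y,\qquad q(\Phi(y,v))=v .
\]
Choose $R>0$ with $R^2>\max_Y(-g)$. For $|\varepsilon|<\rho/R$, define on $Y'\times B_R$ the function
\[
\psi_\varepsilon(y,w)=|w|^2+g(\Phi(y,\varepsilon w)).
\]
The set
\[
\{\psi_0\le0\}=\{(y,w): y\in Y,\ |w|^2\le-g(y)\}
\]
is compact and deformation retracts onto $Y$. At a zero of $\psi_0$, either $w\ne0$, or $g(y)=0$ and the differential of $g|_{Y'}$ is non-zero at $y$. In both cases the differential of $\psi_0$ is non-zero. So $\{\psi_0\le0\}$ is a regular part of itself, and by Lemma \ref{lem:stable} the set $\{\psi_\varepsilon\le0\}$ has a regular part diffeomorphic to it for small $\varepsilon$.

For $\varepsilon>0$, the map $(y,w)\mapsto\Phi(y,\varepsilon w)$ is an open embedding that pulls back $|q|^2+\varepsilon^2g$ to $\varepsilon^2\psi_\varepsilon$. The image of this regular part is the one we want.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:doubling}]
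Apply Lemma \ref{lem:thick} to the polynomials of Proposition \ref{prop:CI}. The polynomial $q_1^2+\dots+q_k^2+\varepsilon^2g$ has degree at most $2e$.
\end{proof}

\section{Asymptotic Betti numbers}\label{sec:betti}

\subsection{Admissible polynomials}

\begin{defi}
Let $n\ge1$. A polynomial $A\in\R_{\ge0}[s]$ is \emph{$n$-admissible} if, for every $\lambda\in(0,1)$ and all sufficiently large $d$, there is a domain $N\subset\R^n$ of degree $d$ with $\Poin(N)\ge\lambda d^nA$. By convention, $1$ is the only $0$-admissible polynomial.
\end{defi}

For $n\ge1$, an $n$-admissible polynomial has degree less than $n$, and $0$ is $n$-admissible.

\begin{lemma}\label{lem:adm}
Let $n\ge1$.
\begin{enumerate}
\item A limit of $n$-admissible polynomials is $n$-admissible.
\item If $A$ is $n$-admissible, so is $A^\vee$.
\item If $A_a$ is $a$-admissible for $1\le a\le n$, and $B_b$ is $b$-admissible for $0\le b<n$, then
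\[
\sum_{a=1}^n2^{-a}(A_a+A_a^\vee)\,B_{n-a}
\]
is $n$-admissible.
\item If $A$ is $n$-admissible and $A(1)=1/2$, there is an asymptotically maximal family in $\PP^n$ whose asymptotic Betti numbers are the coefficients of $A+A^\vee$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $A_l\to A$ and $\lambda<1$, then $A_l\ge\lambda A$ for large $l$.

(2) This follows from Lemma \ref{lem:dual}, applied to domains of degree $d-2$.

(3) Apply Theorem \ref{thm:doubling} with $k=1$ and $e=\lfloor d/2\rfloor$. Then use Lemma \ref{lem:boundary} and the K\"unneth formula. The factor $2^{-a}$ is the limit of $(e-2)^a/d^a$, while $(2e-1)/d$ tends to $1$.

(4) Choose $\lambda_d\to1$ and domains $N_d$ of degree $d$ with $\Poin(N_d)\ge\lambda_dd^nA$. Lemma \ref{lem:boundary} gives hypersurfaces $X_d$ with
\[
\Poin(\R X_d)\ge\lambda_dd^n(A+A^\vee).
\]
The coefficients of $A+A^\vee$ add up to $1$. By \eqref{eq:ST}, each of these inequalities between coefficients is therefore an equality up to $o(d^n)$.
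\end{proof}

We now iterate doubling, in the degree as well as in the dimension.

\begin{prop}\label{prop:W}
There are $n$-admissible polynomials $W_n$, for $n\ge0$, with the following properties. Put $Z_n=W_n+W_n^\vee$ for $n\ge1$. Then $Z_n(1)=1$ and
\begin{equation}\label{eq:W}
W_n=\sum_{a=1}^n2^{-a}Z_a\,W_{n-a}\qquad(n\ge1).
\end{equation}
\end{prop}

\begin{proof}
Put $W_0=1$ and $W_1=1/2$. The latter is $1$-admissible, since a polynomial with $2\lfloor d/2\rfloor$ simple real roots defines a domain made of $\lfloor d/2\rfloor$ intervals. We have $Z_1=1$, and \eqref{eq:W} holds for $n=1$.

Let $n\ge2$, and assume the statement in all smaller dimensions. On polynomials of degree less than $n$, consider the affine map
\[
T(A)=2^{-n}(A+A^\vee)+\sum_{a=1}^{n-1}2^{-a}Z_aW_{n-a}.
\]
By Lemma \ref{lem:adm}(3), it preserves $n$-admissibility. It is a contraction for the $\ell^1$-norm on coefficients, with ratio at most $2^{1-n}<1$. So the iterates $T^l(0)$ converge to a fixed point $W_n$, which is $n$-admissible by Lemma \ref{lem:adm}(1). Evaluating at $s=1$ gives
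\[
W_n(1)=2^{1-n}W_n(1)+\tfrac12(1-2^{1-n}).
\]
Hence $W_n(1)=1/2$ and $Z_n(1)=1$.
\end{proof}

\begin{exa}
One finds
\[
W_2=\frac{3+s}8,\quad Z_2=\frac{1+s}2,\quad
W_3=\frac{7+4s+s^2}{24},\quad Z_3=\frac{1+s+s^2}3 .
\]
The polynomial $W_2$ records the asymptotic numbers of even and odd ovals of Harnack's curves.
\end{exa}

\subsection{Changing signs}\label{sec:model}
Fix $n\ge1$ and put $m=n-1$. Place $n$ points in a row, and cut each of the $m$ gaps between them independently with probability $1/2$. Let $L$ be the number of cuts, and let $a_1,\dots,a_{L+1}$ be the sizes of the resulting parts. Each composition of $n$ has probability $2^{1-n}$.

Given the composition, choose independent integer random variables $J_1,\dots,J_{L+1}$ with $\Exp\,s^{J_j}=Z_{a_j}(s)$. Put
\[
J=J_1+\dots+J_{L+1},\qquad D=J-\frac{m-L}2 .
\]
Since $Z_a^\vee=Z_a$, the variable $J_j$ is symmetric about $(a_j-1)/2$. Also $\sum_j(a_j-1)=m-L$. Hence
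\begin{equation}\label{eq:sym}
\text{given the composition, $D$ and $-D$ have the same law.}
\end{equation}
For an integer $k\ge0$, define
\[
I_k=J+(L-k)_+ .
\]

We also let $k$ depend on the first few parts. For $r\ge0$ and a function $\kappa\colon\mathbb Z_{>0}^r\to\mathbb Z_{\ge0}$, put
\[
I_{r,\kappa}=J+\big(L-r-\kappa(a_1,\dots,a_r)\big)_+
\]
if $L\ge r$, and $I_{r,\kappa}=J$ otherwise.

\begin{prop}\label{prop:sign}
The polynomials $\frac12\Exp\,s^{I_k}$ and $\frac12\Exp\,s^{I_{r,\kappa}}$ are $n$-admissible.
\end{prop}

\begin{proof}
The first part $a_1$ equals $a$ with probability $2^{-a}$ for $a<n$, and equals $n$ with probability $2^{1-n}$. Given $a_1=a<n$, the other parts and their variables $J_j$ form the model for $n-a$, with $L-1$ cuts.

Consider a random variable $I$ that equals $J_1$ when $a_1=n$, and equals $J_1+I^{(a)}$ when $a_1=a<n$, where $I^{(a)}$ is a variable of the model for $n-a$. Then
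\begin{equation}\label{eq:first}
\tfrac12\Exp\,s^I=2^{-n}Z_n+\sum_{a=1}^{n-1}2^{-a}Z_a\cdot\tfrac12\Exp\,s^{I^{(a)}} .
\end{equation}
By Lemma \ref{lem:adm}(3), this is $n$-admissible as soon as each $\frac12\Exp\,s^{I^{(a)}}$ is $(n-a)$-admissible.

Take first $I=J$. Comparing \eqref{eq:first} with \eqref{eq:W} gives $W_n=\frac12\Exp\,s^J$, by induction on $n$. Next,
\[
m-J=\frac{m+L}2-D\qquad\text{and}\qquad I_0=\frac{m+L}2+D
\]
have the same law, by \eqref{eq:sym}. So $\frac12\Exp\,s^{I_0}=W_n^\vee$, which is $n$-admissible by Lemma \ref{lem:adm}(2).

For $I=I_k$ with $k\ge1$, we have $I^{(a)}=I_{k-1}$. The first assertion follows by induction on $k$, for all $n$ simultaneously. For $I=I_{r,\kappa}$ with $r\ge1$, we have $I^{(a)}=I_{r-1,\kappa(a,\cdot)}$. The case $r=0$ is the first assertion, so the second follows by induction on $r$.
\end{proof}

Let $I$ be one of the variables $I_k$ or $I_{r,\kappa}$. By Lemma \ref{lem:adm}(4), there is an asymptotically maximal family in $\PP^n$ with
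\begin{equation}\label{eq:beta}
\beta_i=\tfrac12\big(\Prob(I=i)+\Prob(I=m-i)\big).
\end{equation}

\subsection{Proofs of the main theorems}
Since $b_i(\R X)=b_{m-i}(\R X)$, we may assume in Theorems \ref{thm:main} and \ref{thm:uniform} that $m/4\le i\le m/2$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:prob}(2), there is a $k\ge0$ with $\Prob(I_k=i)\ge1/(25\sqrt m)$. Formula \eqref{eq:beta} with $I=I_k$ gives $\beta_i\ge1/(50\sqrt n)$. The upper bound on $\zeta_{i,n}$ follows from \eqref{eq:ST}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Choose $\lambda\in(0,1)$ and an integer $h\ge1$ such that
\[
\lambda(1-2^{-h})\ge1-\varepsilon .
\]
Put $e=\lfloor d/2\rfloor$. By Proposition \ref{prop:W}, there is a $d_0\ge10$, depending only on $\lambda$ and $h$, such that for $d\ge d_0$ and $1\le a\le h$ there is a domain $N_a\subset\R^a$ of degree $e-4$ with $\Poin(N_a)\ge(\lambda d/2)^aW_a$. Then Lemma \ref{lem:boundary} gives
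\[
\Poin(\partial N_a)\ge(\lambda d/2)^aZ_a .
\]
For $a>h$, take $N_a=\emptyset$.

Let $n$ and $i$ be given, and let $0\le k\le\ell\le m$ be the integers provided by Lemma \ref{lem:prob}(3). Denote by $C(b,p)$ the set of compositions of $b$ into $p$ parts, each at most $h$. We construct a domain in three steps.

First, let $1\le b\le n$. Apply Theorem \ref{thm:doubling} in dimension $b$, with $e-2$ in place of $e$ and with $\ell+1-k$ squares. As second family of domains, take the point in dimension $0$ and the empty set in all other dimensions. We obtain a domain $M_b\subset\R^b$ of degree $2e-4$ with
\[
\Poin(M_b)\ge(\lambda d/2)^b\sum_{C(b,\,\ell+1-k)}\ \prod_jZ_{a_j}.
\]

Second, apply Lemma \ref{lem:dual}. For a composition of $b$ into $p$ parts, we have $\big(\prod_jZ_{a_j}\big)^\vee=s^{p-1}\prod_jZ_{a_j}$ in dimension $b$. So the domain $M_b^\vee$, which has degree $2e-2$, satisfies
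\[
\Poin(M_b^\vee)\ge(\lambda d/2)^b\,s^{\ell-k}\sum_{C(b,\,\ell+1-k)}\ \prod_jZ_{a_j}.
\]

Third, if $k=0$, put $N=M_n^\vee$. If $k\ge1$, apply Theorem \ref{thm:doubling} in dimension $n$ with $k$ squares, to the domains $N_a$ and $M_b^\vee$, taking the empty set for $b=0$. Call the result $N$. In both cases $N$ is a domain of degree $d$, and
\[
\Poin(N)\ge(\lambda d/2)^n\,s^{\ell-k}\sum_{C(n,\,\ell+1)}\ \prod_jZ_{a_j}.
\]

Each composition of $n$ has probability $2^{1-n}$. Hence
\begin{align*}
b_i(N)&\ge\tfrac12(\lambda d)^n\,
\Prob\big(\max_ja_j\le h,\ L=\ell,\ I_k=i\big)\\
&\ge\frac{(\lambda d)^n(1-2^{-h})^n}{8n^2}
\ \ge\ \frac{\big((1-\varepsilon)d\big)^n}{8n^2}.
\end{align*}
Lemma \ref{lem:boundary} provides the hypersurface.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
Fix $r\ge1$. For $\alpha=(\alpha_1,\dots,\alpha_r)\in\mathbb Z_{>0}^r$, put $w_\alpha=2^{-(\alpha_1+\dots+\alpha_r)}$. These weights add up to $1$, and each is at most $2^{-r}$. Enumerate the tuples $\alpha$, and cut $[0,1)$ into consecutive intervals of lengths $w_\alpha$. Let $x(\alpha)\in[1/4,3/4]$ be the value of the quantile function of $\mu$ at the midpoint of the interval attached to $\alpha$. The distribution function of
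\[
\mu_r=\sum_\alpha w_\alpha\,\delta_{x(\alpha)}
\]
differs from that of $\mu$ by at most $2^{-r}$. So $\mu_r\to\mu$ weakly.

In the model for $n$, take $I=I_{r,\kappa}$ with
\[
\kappa(\alpha)=\big\lfloor(3/4-x(\alpha))\,n\big\rfloor .
\]
For each $\alpha$, once $n>\alpha_1+\dots+\alpha_r$, the first $r$ parts equal $\alpha$ with probability $w_\alpha$. By Lemma \ref{lem:prob}(1), we have $L/n\to1/2$ and $D/n\to0$ in probability, and so $J/n\to1/4$. Thus, on the event that the first $r$ parts equal $\alpha$, the ratio $I/n$ tends in probability to
\[
\tfrac14+\big(\tfrac12-\tfrac34+x(\alpha)\big)_+=x(\alpha).
\]
So the law of $I/n$ tends to $\mu_r$.

Weak convergence of probability measures on $[0,1]$ is metrizable. We can therefore let $r=r(n)$ tend to infinity so slowly that the law of $I/n$ tends to $\mu$. Since $\mu$ is symmetric, the law of $(m-I)/n$ also tends to $\mu$. The families \eqref{eq:beta} prove the theorem.
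\end{proof}

\begin{rem}
Domains are orientable, so Lemmas \ref{lem:boundary} and \ref{lem:dual} hold over any field, as does the K\"unneth formula. The lower bounds of Theorems \ref{thm:main} and \ref{thm:uniform} are therefore also valid for rational Betti numbers.
\end{rem}

\appendix
\section{A probabilistic lemma}\label{sec:app}

We keep the notation of Section \ref{sec:model}.

\begin{lemma}\label{lem:prob}
Let $m=n-1\ge1$.
\begin{enumerate}
\item One has $\Exp\,(L-m/2)^2=m/4$ and $\Exp\,D^2\le3m/8$.
\item For every integer $i$ with $m/4\le i\le m/2$, there is an integer $k\ge0$ such that
\[
\Prob(I_k=i)\ge\frac1{25\sqrt m}.
\]
\item For every such $i$ and every integer $h\ge1$, there are integers $0\le k\le\ell\le m$ such that
\[
\Prob\big(\max_ja_j\le h,\ L=\ell,\ I_k=i\big)\ge\frac{(1-2^{-h})^n}{4n^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: second moments.}
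The variable $L$ is binomial with parameters $m$ and $1/2$, which gives the first equality. The variable $J_j$ takes its values in $[0,a_j-1]$. So, given the composition, $D$ has mean zero and variance at most $\frac14\sum_j(a_j-1)^2$. The sum $\sum_j(a_j-1)^2$ counts the ordered pairs of gaps $(p,p')$ such that no gap from $p$ to $p'$, ends included, is cut. Its expectation is
\[
\sum_{p,p'}2^{-|p-p'|-1}\le\frac{3m}2 .
\]
This proves (1).

\medskip\noindent
\textbf{Step 2: reaching the index $i$.}
Put $K=J+L-i$, and let $E$ be the event $\{L\ge m/2,\ D\le0\}$. On $E$ we have
\[
0\le J\le m/4\le i\le m/2\le L .
\]
Hence $0\le K\le L$ on $E$, and for every $k$,
\begin{equation}\label{eq:hit}
E\cap\{K=k\}\subset\{I_k=i\}.
\end{equation}

\medskip\noindent
\textbf{Step 3: proof of (2).}
By Chebyshev's inequality and the symmetry of the binomial law,
\[
\Prob\big(0\le L-m/2\le\sqrt m\big)\ge\frac38,
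\qquad
\Prob\big(|D|>2\sqrt m\big)\le\frac3{32}.
\]
By \eqref{eq:sym}, the event
\[
E'=\big\{0\le L-m/2\le\sqrt m,\ -2\sqrt m\le D\le0\big\}\subset E
\]
has probability at least $\frac12\big(\frac38-\frac3{32}\big)=\frac9{64}$. On $E'$, the integer $K=\frac{m+L}2+D-i$ lies in a fixed interval of length $\frac52\sqrt m$. This interval contains at most $\frac72\sqrt m$ integers. So for some $k\ge0$,
\[
\Prob\big(E'\cap\{K=k\}\big)\ge\frac9{224\sqrt m}\ge\frac1{25\sqrt m}.
\]
Now use \eqref{eq:hit}.

\medskip\noindent
\textbf{Step 4: proof of (3).}
All parts are at most $h$ exactly when every run of $h$ consecutive gaps contains a cut. There are at most $m$ such runs, and each contains a cut with probability $1-2^{-h}$. These events, and the event $\{L\ge m/2\}$, are increasing in the set of cuts. Harris's inequality \cite{Har60} says that, for a product measure on $\{0,1\}^m$, the probability of an intersection of increasing events is at least the product of their probabilities. Together with \eqref{eq:sym}, it gives
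\[
\Prob\big(E\cap\{\max_ja_j\le h\}\big)\ge\tfrac14(1-2^{-h})^m .
\]
On this event, the pair $(K,L)$ satisfies $0\le K\le L\le m$, so it takes at most $n^2$ values. Choose the most probable value $(k,\ell)$ and use \eqref{eq:hit}.
\end{proof}

\begin{thebibliography}{Bih03b}

\bibitem[Arn20]{Arn20}
C.~Arnal.
Patchworking real algebraic hypersurfaces with asymptotically large Betti numbers.
arXiv:2010.13827, 2020.

\bibitem[Bih02]{Bih02}
F.~Bihan.
Viro method for the construction of real complete intersections.
\emph{Adv. Math.}, 169:177--186, 2002.

\bibitem[Bih03a]{Bih03a}
F.~Bihan.
Asymptotic behaviour of Betti numbers of real algebraic surfaces.
\emph{Comment. Math. Helv.}, 78:227--244, 2003.

\bibitem[Bih03b]{Bih03b}
F.~Bihan.
Asymptotiques de nombres de Betti d'hypersurfaces projectives r\'eelles.
arXiv:math/0312259, 2003.

\bibitem[BLR22]{BLR22}
E.~Brugall\'e, L.~L\'opez de Medrano, and J.~Rau.
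Combinatorial patchworking: back from tropical geometry.
arXiv:2209.14043, 2022.

\bibitem[Bru06]{Bru06}
E.~Brugall\'e.
Real plane algebraic curves with asymptotically maximal number of even ovals.
\emph{Duke Math. J.}, 131:575--587, 2006.

\bibitem[Har60]{Har60}
T.~E. Harris.
A lower bound for the critical probability in a certain percolation process.
\emph{Proc. Cambridge Philos. Soc.}, 56:13--20, 1960.

\bibitem[Hat02]{Hat02}
A.~Hatcher.
\emph{Algebraic Topology}.
Cambridge University Press, 2002.

\bibitem[IV07]{IV07}
I.~Itenberg and O.~Viro.
Asymptotically maximal real algebraic hypersurfaces of projective space.
In \emph{Proceedings of G\"okova Geometry-Topology Conference 2006}, pages 91--105, 2007.

\bibitem[Mil64]{Mil64}
J.~Milnor.
On the Betti numbers of real varieties.
\emph{Proc. Amer. Math. Soc.}, 15:275--280, 1964.

\bibitem[RS18]{RS18}
A.~Renaudineau and K.~Shaw.
Bounding the Betti numbers of real hypersurfaces near the tropical limit.
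arXiv:1805.02030, 2018.

\bibitem[Stu94]{Stu94}
B.~Sturmfels.
Viro's theorem for complete intersections.
\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 21:377--386, 1994.

\bibitem[Tho65]{Tho65}
R.~Thom.
Sur l'homologie des vari\'et\'es alg\'ebriques r\'eelles.
In \emph{Differential and Combinatorial Topology}, pages 255--265. Princeton University Press, 1965.

\bibitem[Vir84]{Vir84}
O.~Viro.
Gluing of plane real algebraic curves and constructions of curves of degrees 6 and 7.
In \emph{Topology (Leningrad, 1982)}, Lecture Notes in Math. 1060, pages 187--200. Springer, 1984.

\end{thebibliography}

\end{document}
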